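\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\par\nopagebreak}
\newcommand{\parthead}[1]{\par\bigskip\centerline{\bfseries #1}\nopagebreak}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{#1}\ \ {\itshape #2}\par\medskip}

\begin{document}

\centerline{\LARGE\bf A short proof of the Lipschitz minimality}
\smallskip
\centerline{\LARGE\bf of Hopf fibrations}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\parthead{Abstract}

DeTurck, Gluck and Storm proved that a Hopf projection has the least Lipschitz constant among maps with nonzero Hopf invariant, and that this property determines it up to isometries. We derive their theorem from a single distance inequality for linked point sets, by an argument which treats all the Hopf fibrations at once.

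We also shorten the proof of their companion theorem on Hopf vector fields, whose topological step becomes a count mod 2.

\parthead{Introduction and statement of results.}

Hopf [1931, 1935] found that the complex, quaternionic and octonionic lines through the origin cut the unit sphere into great subspheres which are \emph{parallel}, in the sense that the distance to any one of them is constant along any other. The resulting projections are
$$S^{2n+1}\to\C\PP^n,\qquad S^{4n+3}\to\HH\PP^n,\qquad S^{15}\to S^8\qquad(n\ge1).$$
We write $h\colon S\to P$ for any of these. The sphere $S$ has radius 1, and $P$ has the metric for which $h$ is a Riemannian submersion. Thus $P$ has diameter $\pi/2$, and the Lipschitz constant $\Lip h$ is 1. Call two maps \emph{isometric} if they differ by isometries of their domain and range.

Here is the main theorem of DeTurck, Gluck and Storm [2013].

\result{Theorem A.}{Let $f\colon S\to P$ be continuous, with nonzero Hopf invariant. Then $\Lip f\ge1$, and equality holds exactly when $f$ is isometric to $h$.}

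Part I contains the whole proof. Like the original, it ends by quoting the classification of fibrations of round spheres by parallel great subspheres. Part II, which is optional, replaces that quotation by linear algebra and Hurwitz's theorem on normed algebras.

The same paper has two results leading to Hopf vector fields. Give $S^n\times S^n$ the product metric, and give the induced Riemannian metrics to the diagonal $\Delta S^n$ and to the unit tangent bundle $US^n=\{(x,y):x\perp y\}$. A \emph{Hopf vector field} is the graph $V=\{(x,Jx)\}\subset US^{2n+1}$ of an orthogonal complex structure $J$ on $\R^{2n+2}$.

\result{Theorem B.}{If $f\colon\Delta S^n\to S^n\times S^n$ is homotopic to the inclusion, then $\Lip f\ge1$, and equality holds exactly when $f$ is isometric to the inclusion.}

\result{Theorem C.}{The same is true of maps $f\colon V\to US^{2n+1}$ homotopic to the inclusion.}

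These are proved in Part III, independently of the rest. The remaining theorem of that paper, on a Stiefel projection, is deduced there from Theorem A, and we do not revisit it.

\head{Earlier work.}

The only earlier proof of Theorem A that we know is the original one. Its obstacle is that the fibres of a Lipschitz map need not be manifolds. The authors meet this with a cochain formula for the Hopf invariant, and a vanishing criterion obtained from it by Poincar\'e duality. Applying the criterion to thickened cones, they confine a fibre to smaller and smaller great spheres, one dimension at a time. A case analysis shows that the fibre fills the last of these, and a further argument identifies the preimage of a projective hyperplane.

We keep their idea of coning off a fibre. But we place the vertex at an \emph{arbitrary} point of the sphere, and record the outcome as a relation among distances. That relation survives uniform limits, so it need only be checked for smooth maps. It also gives both inclusions between a fibre and a great sphere at the same time. The cochain formula, the vanishing criterion, the descent and the case analysis are then all unnecessary.

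Intersecting one component of a link with a cone over the other is also the idea of Ortel's solution of the Gehring link problem, reproduced by Cantarella, Fu, Kusner, Sullivan and Wrinkle [2006]. Ge [2021] used convexity to show that linked embedded spheres in a unit sphere are at most $\pi/2$ apart, with equality only for complementary great spheres. The squeeze between two distance functions in our Step 2 has counterparts in the original proof and in Wen [2014]. We use none of these results.

\parthead{PART I. PROOF OF THEOREM A.}

\head{The Hopf invariant.}

For $y\in P$, let $Y'$ be the set of points at distance $\pi/2$ from $y$. This is a projective hyperplane, and a single point when $P$ is a sphere. Given $f\colon S\to P$, put
$$K=f^{-1}(y)\qquad\text{and}\qquad K'=f^{-1}(Y').$$
If $f$ is smooth and transverse to $y$ and $Y'$, then $K$ and $K'$ are disjoint closed oriented submanifolds, $K$ has dimension 1, 3 or 7, and the \emph{Hopf invariant} of $f$ is their linking number. It is independent of $y$ and unchanged by homotopy, and so is defined for all continuous maps.

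\result{Cone Lemma.}{Let $f\colon S\to P$ be continuous, with nonzero Hopf invariant, and let $y\in P$. Then $K$ and $K'$ are nonempty, and for every $x\in S$,
$$d(x,K)+d(K,K')+d(K',-x)\le\pi.$$}

\noindent\emph{Proof.} It is enough to find $k\in K$ and $k'\in K'$ with
\begin{equation}\label{order}
d(x,k)+d(k,k')+d(k',-x)=\pi.
\end{equation}
Suppose first that $f$ is smooth and transverse to $y$ and $Y'$. Having nonzero linking number, $K$ and $K'$ are nonempty. If $x\in K$, take $k=x$ and any $k'$. If $x\notin K$, contract $K$ to the point $-x$ along the great semicircles from $x$ to $-x$. This contraction must meet $K'$, for otherwise $K$ would bound in $S-K'$ and the linking number would vanish. So one of the semicircles passes through some $k\in K$ and afterwards through some $k'\in K'$, which is \eqref{order}.

In general, $f$ is a uniform limit of smooth maps $f_j$ which are homotopic to $f$ and transverse to $y$ and $Y'$. Choose $k_j$ and $k_j'$ for $f_j$ as above, and pass to a subsequence along which they converge to $k$ and $k'$. Then $f(k)=y$, $f(k')\in Y'$, and \eqref{order} holds.\hfill$\square$

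\head{Plan of the proof.}

A map isometric to $h$ has Lipschitz constant 1. So we assume that $f$ has nonzero Hopf invariant and $\Lip f\le1$, and need only show that $f$ is isometric to $h$.

For each $y$ we have $d(K,K')\ge d(y,Y')=\pi/2$, so the Cone Lemma gives
\begin{equation}\label{main}
d(x,K)+d(-x,K')\le\pi/2\qquad\text{for all }x\in S.
\end{equation}
We use this inequality twice.

\head{Step 1. The map $f$ is even.}

Let $k\in K$, and put $x=-k$ in \eqref{main}. The second term is at least $\pi/2$, so the first is zero and $-k\in K$. Since $y$ is arbitrary, $f(-x)=f(x)$ for all $x$. In particular, $K'=-K'$.

\head{Step 2. The fibres of $f$ are parallel great spheres.}

By Step 1, we may replace $-x$ by $x$ in \eqref{main}. With the triangle inequality and $\Lip f\le1$, this gives
$$\pi/2\ \le\ d(f(x),y)+d(f(x),Y')\ \le\ d(x,K)+d(x,K')\ \le\ \pi/2.$$
Equality holds throughout. Hence $x\in K$ if and only if $d(x,K')=\pi/2$. As $K'=-K'$, the latter says that the vector $x$ is orthogonal to all of $K'$. So $K$ is the unit sphere of the linear subspace $E_y=(K')^\perp$.

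The middle inequality holds term by term, so we also get
\begin{equation}\label{dist}
d(x,f^{-1}(y))=d(f(x),y)\qquad\text{for all }x\in S,\ y\in P.
\end{equation}
Thus the fibres are parallel.

\head{Step 3. The maps $f$ and $h$ are isometric.}

In terms of the orthogonal projection $\pi_y$ onto $E_y$, equation \eqref{dist} reads
\begin{equation}\label{proj}
|\pi_yx|=\cos d(f(x),y)\qquad\text{for all }x\in S,\ y\in P.
\end{equation}
If $d(y,z)<\pi/2$, then $\pi_y\colon E_z\to E_y$ and $\pi_z\colon E_y\to E_z$ are therefore injective, and so bijective. Hence $x\mapsto(f(x),\pi_yx/|\pi_yx|)$ trivializes $f$ over a small closed ball about $y$. So $f$ is a fibre bundle, with fibres of dimension $\dim S-\dim P$.

Now we quote the classification (Wong [1961], Wolf [1963], Escobales [1975], Ranjan [1985]): \emph{a fibration of a round sphere by parallel great subspheres of positive dimension and codimension is carried, by an isometry of the sphere, to the Hopf fibration with fibres of that dimension.} It provides an isometry $g$ of $S$ and a bijection $\gamma$ of $P$ with $\gamma f=hg$. For both $f$ and $h$, the distance between two points of $P$ is the distance between their fibres; for $f$ this is \eqref{dist}. So $\gamma$ is an isometry, and Theorem A is proved.\hfill$\square$

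\parthead{PART II. STEP 3 WITHOUT THE CLASSIFICATION.}

Formula \eqref{proj} says enough to identify $f$ directly. The devices used here, orthogonal multiplications and matrix units, are classical.

\head{The map $f$ is quadratic.}

Let $\F$ be $\C$, $\HH$ or $\OO$, with $n=1$ in the last case, so that $S$ is the unit sphere of $\F^{n+1}$. Linearity and dimension will always be over $\R$. We use the standard model of $P$ by Hermitian matrices, in which
$$h(u)=(u_i\bar u_j)_{0\le i,j\le n},\qquad
\cos^2d(y,z)=\langle y,z\rangle=\sum_{i,j}\operatorname{Re}(y_{ij}\bar z_{ij}).$$
Extend $f$ and $h$ to $\F^{n+1}$ so that they are homogeneous of degree 2. Then \eqref{proj} becomes $\langle f(x),y\rangle=|\pi_yx|^2$. Since $P$ spans the Hermitian matrices, each entry $f_{ij}(x)$ is a quadratic form in $x$ with values in $\F$.

Let $E_0,\dots,E_n$ be the subspaces $E_y$ belonging to the $n+1$ diagonal matrices in $P$, and let $x_i$ be the projection of $x$ to $E_i$. Then $f_{ii}(x)=|x_i|^2$. The $E_i$ are mutually orthogonal by \eqref{proj}, and they span $\F^{n+1}$ because $f(x)$ has trace $|x|^2$. Every value of $f$ has the form $(u_i\bar u_j)$, so
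$$|f_{ij}(x)|=|x_i|\,|x_j|.$$
For $i\ne j$, the quadratic form $f_{ij}$ thus vanishes when $x_i=0$ and when $x_j=0$. It is therefore a bilinear function $f_{ij}(x_i,x_j)$ of these two components alone. Fixing a unit vector $x_j$ gives an isometric linear map $E_i\to\F$. All these maps are onto, since the dimensions of the $E_i$ add up to $(n+1)\dim\F$.

\head{The case $n\ge2$.}

Here $\F$ is associative, and the form of the values of $f$ gives
\begin{equation}\label{rank}
f_{ij}\,f_{jk}=|x_j|^2f_{ik}.
\end{equation}
Fix a unit vector $e\in E_0$, and put $u_i=f_{i0}(x_i,e)$ for $i\ge1$. Let $e'\in E_1$ be the unit vector at which $u_1=1$, and put $u_0=f_{01}(x_0,e')$. Then $x\mapsto u$ is a linear isometry of $\F^{n+1}$.

Taking $j=0$ and $x_0=e$ in \eqref{rank} gives $f_{in}=u_i\bar u_n$ for $i\ge1$. In particular $f_{1n}(e',x_n)=\bar u_n$, so taking $j=1$ and $x_1=e'$ gives $f_{0n}=u_0\bar u_n$ as well. Taking $j=n$ now gives $f_{ik}=u_i\bar u_k$ for all $i,k$ wherever $x_n\ne0$, and hence everywhere. That is, $f(x)=h(u)$.

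\head{The case $n=1$.}

Fix unit vectors $e\in E_0$ and $e'\in E_1$, and use $a=f_{01}(x_0,e')$ and $b=f_{01}(e,x_1)$ as isometric coordinates on $E_0$ and $E_1$. The bilinear product $a*b=f_{01}(x_0,x_1)$ on $\F$ has identity element $f_{01}(e,e')$, and $|a*b|=|a|\,|b|$.

Hurwitz's theorem (see Conway and Smith [2003, Chapter 6]) says that \emph{a finite-dimensional real algebra with identity and a multiplicative Euclidean norm is isometrically isomorphic to $\R$, $\C$, $\HH$ or $\OO$.} So some linear isometry $\gamma$ of $\F$ satisfies $\gamma(a*b)=\gamma(a)\gamma(b)$.

Here $P$ is the sphere given by $y_{00}+y_{11}=1$ and $|y_{01}|^2=y_{00}y_{11}$. Replacing $y_{01}$ by $\gamma(y_{01})$ is an isometry of $P$, and it takes $f(x)$ to $h\bigl(\gamma(a),\overline{\gamma(b)}\bigr)$. So again $f$ is isometric to $h$.\hfill$\square$

\parthead{PART III. PROOFS OF THEOREMS B AND C.}

\head{The Key Lemma.}

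DeTurck, Gluck and Storm base Theorem B on the degree one case of the next statement. Their proof of it, due to Sullivan, uses a self-intersection number and cup products in the symmetric square of $S^n$. We use only transversality and degree mod 2, as in Guillemin and Pollack [1974]. The two deductions which follow the lemma are theirs, and are included for completeness.

\result{Key Lemma.}{If $f_1,f_2\colon S^n\to S^n$ are continuous maps of odd degree, $n\ge1$, then there are $u,v\in S^n$ with $f_1(v)=-f_1(u)$ and $f_2(v)=-f_2(u)$.}

\noindent\emph{Proof.} The conclusion survives uniform limits, so we may assume that $f_1$ is smooth and that $f_1\times f_1$ is transverse to the antidiagonal $\{(w,-w)\}$. Indeed, the values of an affine map $A$ of $\R^{n+1}$ at two distinct points can be varied independently, and pairs $(u,u)$ never map to the antidiagonal. So by parametric transversality, $(f_1+A)/|f_1+A|$ will do for almost every small $A$.

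Then $Z=\{(u,v):f_1(v)=-f_1(u)\}$ is a closed $n$-manifold, on which the flip $\sigma(u,v)=(v,u)$ acts freely. Let $w$ be a regular value of $f_1$, and choose $u_0$ with $f_1(u_0)=-w$. The points $(u_0,v)$ of $Z$ are those with $v\in f_1^{-1}(w)$. They are odd in number, and near each of them $Z$ is a smooth graph over the first factor. So $(u,v)\mapsto u$ has degree 1 mod 2 on $Z$, and hence so does $(u,v)\mapsto f_2(u)$.

If $f_2(u)+f_2(v)$ never vanished on $Z$, this last map would be homotopic, along shortest arcs, to
$$(u,v)\mapsto\frac{f_2(u)+f_2(v)}{|f_2(u)+f_2(v)|}.$$
But that map factors through the double covering $Z\to Z/\sigma$, and so has degree 0 mod 2.\hfill$\square$

\head{Proof of Theorem B.}

Write $f(x,x)=(f_1(x),f_2(x))$. Each $f_i$ has degree 1, and $\Lip f\le1$ means that
\begin{equation}\label{pair}
d(f_1(x),f_1(x'))^2+d(f_2(x),f_2(x'))^2\le2\,d(x,x')^2.
\end{equation}
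It suffices to show that two maps of odd degree satisfying \eqref{pair} are both isometries, since $f$ is then the inclusion followed by the isometry $f_1\times f_2$. We use induction, starting from the trivial case $n=0$, where ``odd degree'' means ``bijective.''

For $n\ge1$, take $u$ and $v$ from the Key Lemma. By \eqref{pair}, $v=-u$. After following each $f_i$ by an isometry, we may assume that it fixes $u$ and $-u$. The map $(f_1,f_2)$ takes each unit speed meridian from $u$ to $-u$ to a path of speed at most $\sqrt2$ whose ends are $\pi\sqrt2$ apart. This path must be a minimizing geodesic of constant speed, so both of its components are unit speed meridians.

Hence each $f_i$ is the suspension of a self-map of the equator. These two self-maps have odd degree and satisfy \eqref{pair}. By induction they are isometries, and so are their suspensions.\hfill$\square$

\head{Proof of Theorem C.}

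Suppose $\Lip f\le1$, and write $f(x,Jx)=(f_1(x),f_2(x))$. Both $f_i$ have degree 1. They satisfy \eqref{pair}, because $V$ is a round sphere of radius $\sqrt2$ and the inclusion of $US^{2n+1}$ in the product does not increase distances. So they are orthogonal maps, by the preceding proof.

The orthogonal map $f_2f_1^{-1}$ takes every vector to a perpendicular one. It is therefore skew, hence an orthogonal complex structure, and so equals $gJg^{-1}$ for some orthogonal $g$. With $x'=g^{-1}f_1(x)$, we have $f(x,Jx)=(gx',gJx')$. Since $(x,Jx)\mapsto(x',Jx')$ is an isometry of $V$, and $g\times g$ is an isometry of $US^{2n+1}$, the map $f$ is isometric to the inclusion.\hfill$\square$

\parthead{REFERENCES}

\begin{description}
\item[1931] Heinz Hopf, \emph{\"Uber die Abbildungen der dreidimensionalen Sph\"are auf die Kugelfl\"ache}, Math.\ Ann.\ \textbf{104}, 637--665.

\item[1935] Heinz Hopf, \emph{\"Uber die Abbildungen von Sph\"aren auf Sph\"aren niedrigerer Dimension}, Fund.\ Math.\ \textbf{25}, 427--440.

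\item[1961] Y.-C.\ Wong, \emph{Isoclinic $n$-planes in Euclidean $2n$-space, Clifford parallels in elliptic $(2n-1)$-space, and the Hurwitz matrix equations}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{41}.

\item[1963] Joseph Wolf, \emph{Geodesic spheres in Grassmann manifolds} and \emph{Elliptic spaces in Grassmann manifolds}, Illinois J.\ Math.\ \textbf{7}, 425--446 and 447--462.

\item[1974] Victor Guillemin and Alan Pollack, \emph{Differential Topology}, Prentice-Hall.

\item[1975] Richard Escobales, \emph{Riemannian submersions with totally geodesic fibers}, J.\ Diff.\ Geom.\ \textbf{10}, 253--276.

\item[1985] Akhil Ranjan, \emph{Riemannian submersions of spheres with totally geodesic fibres}, Osaka J.\ Math.\ \textbf{22}, 243--260.

\item[2003] John Conway and Derek Smith, \emph{On Quaternions and Octonions}, A K Peters.

\item[2006] Jason Cantarella, Joseph Fu, Rob Kusner, John Sullivan and Nancy Wrinkle, \emph{Criticality for the Gehring link problem}, Geom.\ Topol.\ \textbf{10}, 2055--2115.

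\item[2013] Dennis DeTurck, Herman Gluck and Peter Storm, \emph{Lipschitz minimality of Hopf fibrations and Hopf vector fields}, Algebr.\ Geom.\ Topol.\ \textbf{13}, 1369--1412. We follow the lettering of the 2010 preprint, arXiv:1009.5439.

\item[2014] Haomin Wen, \emph{Lipschitz minimality of the multiplication maps of unit complex, quaternion and octonion numbers}, Algebr.\ Geom.\ Topol.\ \textbf{14}, 407--420.

\item[2021] Jian Ge, \emph{Gehring link problem, focal radius and over-torical width}, arXiv:2102.05901.
\end{description}

\end{document}
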